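\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Adjunction without normalization]{Adjunction and inversion of adjunction\\ without normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjunction, inversion of adjunction, log canonical centers, semi-log canonical pairs, canonical bundle formula}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
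\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove adjunction and inversion of adjunction on demi-normal unions of log canonical centers of any codimension, without passing to the normalization. The adjoint object is an ordinary pair, which is semi-log canonical exactly where the ambient pair is log canonical. The formula contains an arbitrarily small ample term, and we show that this term cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All schemes in this paper are separated and of finite type over $\C$. Fujino and Hashizume \cite{FH} proved adjunction and inversion of adjunction on the \emph{normalization} of a log canonical center. Our main result gives both on the center itself, and on unions of centers.

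\begin{thm}\label{thm1.1}
Let $\Delta$ be an effective $\R$-divisor on a normal quasi-projective variety $X$, with $K_X+\Delta$ $\R$-Cartier. Let $W$ be a reduced union of log canonical centers of $(X,\Delta)$. Assume that $W$ is demi-normal and that $(X,\Delta)$ is log canonical at the generic points of the double locus of $W$. Then for every ample $\R$-divisor $A$ on $X$ there is an effective $\R$-divisor $\Delta_W$ on $W$ such that
$$
(K_X+\Delta+A)|_W\sim_\R K_W+\Delta_W
$$
and the following hold.
\begin{itemize}
\item[(A)] $(W,\Delta_W)$ is semi-log canonical if and only if $(X,\Delta)$ is log canonical near $W$.
\item[(B)] $(W,\Delta_W)$ is kawamata log terminal if and only if $(X,\Delta)$ is log canonical near $W$ and every irreducible component of $W$ is a minimal log canonical center.
\end{itemize}
\end{thm}

A semi-log canonical pair is demi-normal by definition. Thus a union of log canonical centers of a quasi-projective log canonical pair underlies a semi-log canonical pair \emph{if and only if} it is demi-normal.

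Here is the precise form of the theorem. It also applies to the normalization of any center, and to the $S_2$-ification of an equidimensional union of centers that is nodal in codimension one.

\begin{thm}[Adjunction and inversion of adjunction without normalization]\label{thm1.2}
Let $X$, $\Delta$ and $A$ be as in Theorem \ref{thm1.1}. Let $W\to X$ be a finite morphism from a demi-normal scheme. Assume that it maps every irreducible component of $W$ birationally onto a log canonical center, and every component of the double locus onto a log canonical center. Then there is an effective $\R$-divisor $\Delta_W$ with
$$
(K_X+\Delta+A)|_W\sim_\R K_W+\Delta_W
$$
which has the following properties. Let $\nu\colon Z\to W$ be the normalization, and put $K_Z+\Delta_Z=\nu^*(K_W+\Delta_W)$.
\begin{itemize}
\item[(i)] On each component of $Z$ we have $\Delta_Z\geq \mathbf B_Z$, where $\mathbf B$ is the b-divisor of \cite[Theorem 1.2]{FH}.
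\item[(ii)] The non-lc locus $\Nlc(Z,\Delta_Z)$ is the set-theoretic inverse image of $\Nlc(X,\Delta)$.
\item[(iii)] A subvariety of $Z$ is a component of $Z$ or a log canonical center of $(Z,\Delta_Z)$ if and only if its image is a log canonical center of $(X,\Delta)$.
\end{itemize}
\end{thm}

If a component of the double locus lies in $\Nlc(X,\Delta)$, then $\mathbf B_Z$ has a coefficient greater than one along the conductor, by \cite[Theorem 1.2 (iv)]{FH}. So the assumption on the double locus is necessary for (i).

One would like to have the formula with $A=0$. This is classical for divisors, and it is known on the normalization of a center (Remark \ref{rem1.5}). For non-normal centers it fails in the first possible case.

\begin{thm}\label{thm1.3}
There is a smooth projective threefold $X$ with a reduced divisor $H$ such that $(X,\frac34H)$ is log canonical and has an irreducible nodal curve $W$ as a log canonical center, but no effective $\R$-divisor $\Delta_W$ satisfies
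$(K_X+\frac34H)|_W\sim_\R K_W+\Delta_W$.
\end{thm}

There are two useful cases in which the ample term disappears.

\begin{cor}\label{cor1.4}
{\rm (1)} If $X$ is affine, Theorems \ref{thm1.1} and \ref{thm1.2} hold with $A=0$.

{\rm (2)} Let $(X,\Delta)$ be a projective semi-log canonical $\Q$-pair with $K_X+\Delta\sim_\Q0$, and let $W$ be a demi-normal union of its strata. Then there is a semi-log canonical pair $(W,\Delta_W)$ with $K_W+\Delta_W\sim_\Q0$.
\end{cor}

Let us compare these statements with the closest earlier results.

\begin{rem}[Adjunction on normal varieties]\label{rem1.5}
Kawamata \cite{Kawamata} proved subadjunction with an ample term for minimal centers, which are normal. Fujino and Gongyo \cite{FG-sub} removed the ample term. For the normalization $Z$ of an arbitrary center, \cite{FH} gives a generalized pair $(Z,\mathbf B_Z+\mathbf M_Z)$ together with inversion of adjunction. Bakker, Filipazzi, Mauri and Tsimerman proved the b-semi-ampleness conjecture and used it to replace this generalized pair by an ordinary pair on $Z$, with no ample term (see \cite[Section 7.2]{BFMT}). These results do not compare the boundaries along the two sides of the conductor, which is what is needed to descend to $W$. In the example of Theorem \ref{thm1.3}, the moduli part is torsion on $Z$ and has infinite order on $W$.
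\end{rem}

\begin{rem}[Gluing and restriction]\label{rem1.6}
Our induction is modeled on Fujino's admissible sections \cite{Fujino-slc3} (see also \cite{FG-rep}) and on the lifting of complements from the non-klt locus \cite{Birkar-Fano,FMX}. It relies on Koll\'ar's sources of log canonical centers \cite{Kollar-sources}. Hu \cite{Hu} and Floris \cite{Floris} studied the restriction of the moduli part to divisors on a normal base.
\end{rem}

The same proof gives a canonical bundle formula over a non-normal base.

\begin{thm}[see Theorem \ref{thm6.1}]\label{thm1.7}
Let $(X,\Delta)$ be a projective semi-log canonical $\Q$-pair. Let $f\colon X\to Y$ be a morphism to a projective demi-normal scheme with $f_*\cO_X=\cO_Y$ and $K_X+\Delta\sim_\Q f^*L$ for a $\Q$-line bundle $L$. Then for every ample $\Q$-line bundle $A$ on $Y$ there is a semi-log canonical pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y\sim_\Q L+A$ whose strata are exactly the images of the strata of $(X,\Delta)$.
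\end{thm}

The positive results above depend on two theorems from recent preprints, stated in Section \ref{sec2}: b-semi-ampleness \cite{BFMT} and the existence of good minimal models \cite{OpenAI}. For Theorem \ref{thm1.2}, good minimal models are needed only in dimensions less than $\dim X$, so the classical results suffice for this purpose when $\dim X\leq4$. Theorem \ref{thm1.3} uses neither theorem.

The main difficulty is that the moduli b-divisor need not descend to any model whose discriminant is effective, and its sections need not extend from the non-klt locus. We therefore allow sections to have small poles along certain exceptional divisors. We then prove a finiteness theorem for the action of birational maps on these larger spaces of sections.

Section \ref{sec2} collects the results we quote. Section \ref{sec3} introduces a class of fibrations that is closed under adjunction, and Section \ref{sec4} proves the finiteness theorem. In Section \ref{sec5} we choose compatible boundaries on the bases of all these fibrations at once. Section \ref{sec6} deduces Theorem \ref{thm1.2} and the other positive results. Section \ref{sec7} proves Theorem \ref{thm1.3}.

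\section{Preliminaries}\label{sec2}

We follow the terminology of \cite{Kollar-book} and use the abbreviations lc, klt, dlt and slc. The boundary of a pair is effective, while that of a sub-pair need not be. We write $\alpha(F;V,\Theta)$ for the \emph{log} discrepancy of a prime divisor $F$ over a sub-pair $(V,\Theta)$. An \emph{lc place} is a divisor of log discrepancy zero. A \emph{stratum} is an irreducible component or an lc center. The strata of an slc pair are the images of the strata of its normalization. A \emph{pluriform of weight $m$} is a rational section of $\omega^{\otimes m}$. Weights are always positive and even, so that iterated residues have no sign ambiguity.

A reduced scheme $W$ is \emph{demi-normal} if it is $S_2$ and has only nodes in codimension one. The closure of these nodes is the \emph{double locus}. Divisors on $W$ contain no component of the double locus, and linear equivalence is defined by rational functions that are units at its generic points. Let $Z\to W$ be the normalization and $D\subset Z$ the conductor. The normalization of $D$ has a natural involution $\tau$. We use the following criterion (see \cite[Proposition 5.8]{Kollar-book}): a pluriform of weight $m$ on $Z$ generates $\omega_W^{\otimes m}$ at the generic points of the double locus if and only if it has a pole of order exactly $m$ along $D$ and its residue is $\tau$-invariant.

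\begin{thm}[{\cite[Theorem 11.1]{OpenAI}}]\label{thm2.1}
Every projective lc pair with pseudo-effective log canonical divisor has a good minimal model.
\end{thm}

We use the following consequence. Let $(V,\Theta)$ be a projective $\Q$-factorial dlt $\Q$-pair with a morphism to a projective scheme $U$. Suppose that $K_V+\Theta$ is $\Q$-linearly equivalent over $U$ to an effective divisor. Then some $(K_V+\Theta)$-MMP over $U$ ends with a model whose log canonical divisor is semi-ample over $U$. To see this, add to $\Theta$ a general divisor $\Q$-linearly equivalent to the pullback of a sufficiently ample divisor on $U$. An MMP with ample scaling then terminates by \cite[Theorem 4.1]{Birkar-flips}, and its steps are over $U$ by the bound on the lengths of extremal rays.

\begin{thm}[{\cite[Theorem 1.5]{BFMT}}]\label{thm2.2}
Let $(S,\Delta_S)$ be a projective lc $\Q$-pair and $S\to T$ a contraction onto a normal projective variety with $K_S+\Delta_S\sim_{\Q,T}0$. Then the moduli b-divisor descends to a semi-ample $\Q$-divisor on some birational model of $T$.
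\end{thm}

\begin{thm}[Koll\'ar; see {\cite[Theorem 5.6.2 (i)]{Fujino-book}}]\label{thm2.3}
Let $h\colon V\to Y$ be a surjective morphism of projective varieties, with $(V,\Theta)$ log smooth and klt. If $G$ is a Cartier divisor with $G\sim_{\Q,Y}K_V+\Theta$, then every $R^ih_*\cO_V(G)$ is torsion-free.
\end{thm}

The rest of this section is standard. If $V$ is smooth and $\Sigma=\sum\Sigma_i$ is a simple normal crossing divisor containing $\Supp\Theta$, then
\begin{equation}\label{eq2.1}
\alpha(F;V,\Theta)\geq\sum_i\alpha(\Sigma_i;V,\Theta)\ord_F\Sigma_i
\end{equation}
for every $F$, because $(V,\Sigma)$ is lc.

\begin{lem}\label{lem2.4}
Let $\hat V\to V$ be a projective log resolution of a projective lc $\Q$-pair. Let $\mathcal Q$ be a set of exceptional divisors on $\hat V$ of log discrepancy at most one, containing all those of log discrepancy zero. Then there is a crepant $\Q$-factorial dlt model $V_1\to V$ whose exceptional divisors are the members of $\mathcal Q$. The map $V_1\dashrightarrow\hat V$ is an isomorphism at the generic point of every stratum.
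\end{lem}

\begin{proof}
In the crepant pullback of the boundary, raise the coefficients of the other exceptional divisors to one, and run an MMP over $V$. By the negativity lemma, it contracts exactly those divisors. The last assertion holds because log discrepancies strictly increase where a step is not an isomorphism.
\end{proof}

An \emph{lc flag} of a sub lc pair $(V,\Theta)$ is a possibly empty sequence $F_1,\dots,F_j$, where $F_1$ is an lc place of $(V,\Theta)$ and $F_{i+1}$ is an lc place of the sub-pair induced by adjunction on a model of $F_i$. It defines a valuation of rank $j$, so it has a center and a residue field.

\begin{lem}\label{lem2.5}
Let $(V,\Theta)$ be projective, and either dlt or log smooth and sub lc. The center of an lc flag is a stratum $V'$, and its residue field is a purely transcendental extension $\C(V')(x_1,\dots,x_i)$. The $x_l$ can be chosen with the following property. If a pluriform $\theta$ generates $\omega_V^{\otimes m}(m\Theta^{=1})$ at the generic point of $V'$, then its residue along the flag is
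$$
\Res_{V'}\theta\otimes(\dlog x_1\wedge\dots\wedge\dlog x_i)^{\otimes m}.
$$
In particular, the flag extends to one with center $V'$ and residue field $\C(V')$.
\end{lem}

\begin{proof}
Every lc place of a log smooth sub lc pair is extracted by successive blow-ups of strata. Hence, after such blow-ups, a given flag becomes a chain of strata. For a stratum of a single blow-up, the assertions are immediate in monomial coordinates (compare \cite[Paragraph 8]{Kollar-sources}). This proves the log smooth case. In the dlt case, a log resolution shows that the center is a stratum, and we can work in the log smooth locus. The flag is extended by the $x_l$-adic valuations.
\end{proof}

\section{On Galois fibrations}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we fix a projective scheme $U$, a $\Q$-line bundle $L$ on $U$, and an ample $\Q$-line bundle $A$ on $U$. We fix line bundles representing a common multiple of them. Pullbacks of $L$ and $A$ are denoted by the same letters.

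\begin{defn}[Galois fibrations]\label{def3.1}
A \emph{Galois fibration} $\cT$ is a surjective morphism $g\colon(S,\Delta_S)\to T$ of normal projective varieties over $U$ with the following properties.
\begin{itemize}
\item[(1)] $(S,\Delta_S)$ is an lc $\Q$-pair and $K_S+\Delta_S\sim_\Q L$.
\item[(2)] In the Stein factorization $S\to\tilde T\to T$, the cover $\tilde T\to T$ is Galois, and every element of its Galois group is induced by a crepant birational self-map of $(S,\Delta_S)$.
\end{itemize}
An \emph{isomorphism} of Galois fibrations is a crepant birational map of the total spaces over $U$ which induces a birational map of the bases. A \emph{model} of $\cT$ is a Galois fibration identified with $\cT$ by a given isomorphism.
\end{defn}

\begin{defn}[Discriminant and visible divisors]\label{def3.2}
Let $P$ be a prime divisor over $T$. A prime divisor $F$ over $S$ \emph{lies over} $P$ if $\ord_F|_{\C(T)}=e_F\ord_P$ with $e_F>0$. Put
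$$
\alpha(P)=\min_{F\text{ over }P}\frac{\alpha(F;S,\Delta_S)}{e_F}.
$$
This is the usual lc threshold over the generic point of $P$. The discriminant $\mathbf B$ has coefficient $1-\alpha(P)$ along $P$, and the moduli part is $\mathbf M=\overline L-\mathbf K-\mathbf B$. We call $P$ an \emph{lc place of $\cT$} if $\alpha(P)=0$. We call $P$ \emph{visible} if some $F$ over $P$ has $\alpha(F;S,\Delta_S)\leq1$.
\end{defn}

These notions are invariant under isomorphisms. Prime divisors on $T$ and lc places are visible, and a visible divisor has $\alpha(P)\leq1$. By condition (2), a divisor over $\tilde T$ is visible if and only if the divisor below it is visible. For the same reason, $\mathbf K+\mathbf B$ and $\mathbf M$ pull back to the corresponding b-divisors of $S\to\tilde T$. Applying Theorem \ref{thm2.2} on an equivariant model of $\tilde T$ and taking the quotient, we see that $\mathbf M$ is b-semi-ample.

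\begin{lem}\label{lem3.3}
Let $T'$ be a normal projective variety, birational to $T$ over $U$, all of whose prime divisors are visible. Then $\cT$ has a model $(S',\Delta_{S'})\to T'$ with $(S',\Delta_{S'})$ dlt.
\end{lem}

\begin{proof}
After normalizing $T$ and $T'$ in $\C(\tilde T)$, we may assume that $g$ has connected fibers. Take a log resolution $\hat S\to S$ that maps to $T'$ and contains, over each prime divisor on $T'$, a divisor of log discrepancy at most one. This is possible because all but finitely many prime divisors on $T'$ are divisors on $T$. Apply Lemma \ref{lem2.4} to all exceptional divisors of log discrepancy at most one, and call the result $(S_1,\Delta_1)$.

Let $H$ be a general very ample divisor on $T'$, and let $H_1$ be the pushforward to $S_1$ of its pullback to $\hat S$. It contains no stratum. Hence $(S_1,\Delta_1+\delta H_1)$ is dlt for small rational $\delta>0$. By Theorem \ref{thm2.1}, an MMP over $U$ makes $H_1$ semi-ample over $U$ on a model $S'$. This MMP is crepant for $(S_1,\Delta_1)$.

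Let $\varphi$ be a section of $\cO(mH_1)$ over an open subset $U_0\subset U$. Since $H_1$ is vertical over $T$, we have $\varphi\in\C(T)$. Since a divisor on $S_1$ lies over each prime divisor on $T'$, the function $\varphi$ is a section of $\cO_{T'}(mH)$ over $U_0$. The converse is clear. Thus the ample model of $H_1$ over $U$ is $T'$, and $S'$ maps to $T'$.
\end{proof}

We need Koll\'ar's theory of sources for a morphism $g\colon(S,\Delta_S)\to T$ of either of the following kinds.
\begin{itemize}
\item[(G)] It is a Galois fibration with $(S,\Delta_S)$ dlt.
\item[(S)] It is a composite $S\to X\to T$. Here $(X,\Delta)$ is a projective slc $\Q$-pair, $(S,\Delta_S)$ is a dlt blow-up of its normalization, and $f\colon X\to T$ is a morphism of projective schemes over $U$ with $f_*\cO_X=\cO_T$ and $K_X+\Delta\sim_\Q L$.
\end{itemize}
A \emph{center} of $g$ is the image $V$ of a stratum of $(S,\Delta_S)$. A \emph{source over $V$} is a stratum that is minimal among those with image $V$. It is endowed with its different and with its morphism to the normalization $V^\nu$. Fix an algebraic closure $\Omega$ of $\C(V)$. A \emph{pointed source} is a source $S'$ together with a $\C(V)$-embedding into $\Omega$ of the algebraic closure of $\C(V)$ in $\C(S')$.

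\begin{lem}\label{lem3.4}
In both cases the following hold.
\begin{itemize}
\item[(1)] Any two pointed sources over $V$ are related by a crepant birational map compatible with the embeddings. In particular, a source is a Galois fibration over $V^\nu$, unique up to an isomorphism that induces the identity of $V^\nu$.
\item[(2)] Suppose that an lc flag of $(S,\Delta_S)$ has center $V$ on $T$, and that the sub-pair induced on its residue field has no lc place trivial on $\C(V)$. Then this sub-pair is crepant birational over $V$ to a source.
\item[(3)] Let $S'$ be a stratum and $S'\to T'\to T$ the Stein factorization. A subvariety of $T'$ is a center of $S'\to T'$ if and only if its image is a center of $g$. A source over such a subvariety is a source over its image.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (2) follows from Lemma \ref{lem2.5}: the hypothesis forces $i=0$ and forces the center on $S$ to be minimal over $V$. When $g$ is a contraction of normal varieties, (1) is \cite[Theorem 10 and Propositions 14 and 19]{Kollar-sources} and (3) is \cite[Corollary 11]{Kollar-sources}.

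In general, let $S\to\tilde T\to T$ be the Stein factorization. A pointed source determines a point of the finite set $I$ of $\Omega$-points of $\tilde T$ over the given $\Omega$-point of $V$. By the case just quoted, pointed sources that determine the same point are isomorphic. It suffices to show that an isomorphism class occurring at one point of $I$ occurs at every point of $I$. This gives (1). It also shows that every subvariety of $\tilde T$ mapping onto $V$ is a center, which reduces (3) to the quoted case.

In case (G), the Galois group acts transitively on $I$. Its elements lift to crepant birational maps, and we conclude by (2).

In case (S), let $D_S$ be the disjoint union of the strict transforms of the components of the conductor, and let $\tilde T_D$ be its Stein factorization over $T$. The involution $\tau$ acts on $D_S$ by a crepant birational map, and it acts on $\tilde T_D$. The scheme $X$ is the geometric quotient of its normalization by the relation generated by $\tau$ (see \cite[Proposition 5.3]{Kollar-book} and its proof). Since $f$ has geometrically connected fibers, any two points of $I$ are joined by a chain in which consecutive points are the images of $z$ and $\tau(z)$ for an $\Omega$-point $z$ of $\tilde T_D$. By the quoted case of (3), a class occurring at the image of $z$ occurs for $D_S$ at $z$. By (2) it occurs at $\tau(z)$, and therefore at the image of $\tau(z)$.
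\end{proof}

\begin{defn}[Adjunction to an lc place]\label{def3.5}
Let $P$ be an lc place of $\cT$. Choose a model with dlt total space such that $P$ is a divisor on the base. We denote a source over $P$ by $\cT_P$.
\end{defn}

Such a model exists. Indeed, take a high log resolution $\hat T\to T$ containing $P$, and a general effective divisor $\hat N\sim_\Q\mathbf M_{\hat T}$ with small coefficients. If $N$ is its image, then $(T,\mathbf B_T+N)$ is lc. Extract only lc places by Lemma \ref{lem2.4}, and apply Lemma \ref{lem3.3}. By Lemma \ref{lem3.4}, $\cT_P$ is independent of the choices up to an isomorphism that induces the identity of $\C(P)$.

Versions of the next lemma appear in \cite{FG-moduli} and \cite{Hu}. We prove the form that we need.

\begin{lem}\label{lem3.6}
Let $\cT$ be a Galois fibration with dlt total space.
\begin{itemize}
\item[(1)] A source over $T$ has the same discriminant as $\cT$.
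\item[(2)] For an lc place $P$, the discriminant of $\cT_P$ is obtained from $\mathbf B$ by divisorial adjunction on high log smooth models. Consequently, the moduli part of $\cT_P$ is $\mathbf M|_P$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be a prime divisor over $T$ in case (1), and over $P$ in case (2). Choose a resolution $T'\to T$ to which $\mathbf M$ descends, and a simple normal crossing divisor $\Sigma$ containing $\Supp\mathbf B_{T'}$ and the exceptional locus. We arrange that, for a component $P'$ of $\Sigma$, we have $Q=P'$ in case (1), and $Q$ is a component of $P\cap P'$ in case (2). We must show that the threshold of the source at $Q$ is $\alpha(P')$.

Put $G=\Sigma-\mathbf B_{T'}$. In case (2) its support does not contain $P$. On a high log resolution $\hat S$ of $S$ mapping to $T'$, let $\Theta$ be the sum of the crepant pullback of $\Delta_S$ and the pullback of $G$. The threshold of $(\hat S,\Theta)$ at any divisor over $T'$ is the log discrepancy of that divisor for $(T',\Sigma)$. Hence $(\hat S,\Theta)$ is sub lc, and $Q$ is the image of one of its strata.

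Write $\Theta=\Theta^+-\Theta^-$ with effective divisors having no common component. Let $\tilde T'$ be the Stein factorization of $\hat S\to T'$. If $\hat S$ is high enough, each prime divisor on $\tilde T'$ over $\Sigma$ is dominated by a component of $\Theta^{=1}$. Every other prime divisor on $\tilde T'$ is dominated by a divisor on $S$. Moreover, the horizontal part of $\Theta^-$ is exceptional over $S$. So the direct image of $\cO(\lfloor m\Theta^-\rfloor)$ is $\cO_{\tilde T'}$ for all $m\geq0$.

Since $K_{\hat S}+\Theta^+\sim_{\Q,T'}\Theta^-$, Theorem \ref{thm2.1} gives an MMP over $T'$ that contracts $\Theta^-$. The result is a dlt pair crepant to $(\hat S,\Theta)$. It is a Galois fibration over $T'$, with $(U,L)$ replaced by $(T',L+G)$. By Lemma \ref{lem3.4} (2), its source over $T'$, respectively $P$, is the original source with the pullback of $G$ added to the boundary. By Lemma \ref{lem3.4} (3), $Q$ is a center of this new source, so the new threshold at $Q$ is zero. The original threshold is therefore the coefficient of $P'$ in $G$, which is $\alpha(P')$.
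\end{proof}

\begin{defn}[Good sections]\label{def3.7}
For sufficiently divisible even $m>0$, a \emph{section of $\cT$ of weight $m$} is a nonzero rational section $s$ of $\cO_T(m(L+A))\otimes\omega_T^{\otimes-m}$. On every model of $T$ it defines a divisor $\Delta(s)=\frac1m\ddiv(s)$ with $K+\Delta(s)\sim_\Q L+A$, and these sub-pairs are crepant. Put
$$
v_P(s)=\alpha(P)-\alpha(P;T,\Delta(s)).
$$
Thus $mv_P(s)$ is the order along $P$ of $s$, viewed as a rational section of $m(\mathbf M+\overline A)$. We call $s$ \emph{good} if
\begin{itemize}
\item[(1)] $v_P(s)\geq0$ for every visible $P$, and
\item[(2)] $(T,\Delta(s))$ is lc and its lc places are exactly those of $\cT$.
\end{itemize}
The \emph{defect} of $s$ is the infimum of the numbers $t\geq0$ such that $v_P(s)\geq-t\,\alpha(P)$ for every $P$.
\end{defn}

A good section satisfies $\Delta(s)\geq\mathbf B_T\geq0$ on the base of every model. A product of good sections is good, and its defect is at most the largest defect of the factors. If $P$ is an lc place and $v_P(s)=0$, the Poincar\'e residue along $P$ defines a section $s|_P$ of $\cT_P$.

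\begin{lem}\label{lem3.8}
Every Galois fibration has a model with dlt total space whose base $T$ has the following properties, where $B=\mathbf B_T$ and $M=\mathbf M_T$.
\begin{itemize}
\item[(1)] $(T,B)$ is $\Q$-factorial and dlt, its lc places are those of $\cT$, and $M$ is semi-ample over $U$.
\item[(2)] There is a log resolution $\mu\colon\hat T\to T$ to which $\mathbf M$ descends and which is an isomorphism over the generic point of every stratum of $(T,B)$. We have $\mu^*M=\mathbf M_{\hat T}+E$ with $E$ effective and exceptional.
\item[(3)] Let $U_0\subset U$ be open and let $s$ be a section. If $v_P(s)\geq0$ for all prime divisors $P$ on $T$ whose image meets $U_0$, then the same holds for all visible $P$ whose image meets $U_0$.
\end{itemize}
\end{lem}

\begin{proof}
Start with any model $S\to T$. Take a log resolution $\hat S$ of $(S,\Delta_S)$ which maps to a model of $T$ to which $\mathbf M$ descends. Consider the prime divisors on $\hat S$ of log discrepancy at most one. They lie over only finitely many divisors exceptional over $T$. Call this finite set $\mathcal P$.

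Suppose that, over $U_0$, we have $v_P(s)\geq0$ for the divisors on $T$ and for those in $\mathcal P$. View $s$ as a rational section of the pullback of $m(\mathbf M+\overline A)$ to $\hat S$. Over $U_0$ it has poles only along divisors of log discrepancy greater than one. By \eqref{eq2.1}, such a divisor does not contain the center of any divisor of log discrepancy at most one. Hence $v_P(s)\geq0$ for every visible $P$ over $U_0$.

Now take a high log resolution of $T$ containing $\mathcal P$, and choose $N$ as after Definition \ref{def3.5}. Apply Lemma \ref{lem2.4} to $(T,\mathbf B_T+N)$ and the visible exceptional divisors. We get a $\Q$-factorial dlt pair $(T_1,B_1+N_1)$ satisfying (3), with $N_1\sim_\Q\mathbf M_{T_1}$. The divisor $N_1$ contains no stratum, because its components appear with coefficients less than one. For small rational $\delta>0$, run an MMP over $U$ for
$$
K_{T_1}+B_1+(1+\delta)N_1\sim_{\Q,U}\delta N_1,
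$$
and rename the result $(T,B+(1+\delta)N)$. Then $M$ is semi-ample over $U$. Property (3) persists, since the MMP preserves sections over open subsets of $U$. By Lemma \ref{lem3.3}, $T$ is the base of a model.

The negativity lemma gives $\overline M\geq\mathbf M$. Therefore
$$
\alpha(P;T,B+N)\leq\alpha(P)\leq\alpha(P;T,B)
$$
for every $P$. Since $N$ contains no stratum of $(T,B+N)$, these three functions have the same zeros. This proves (1). They agree when the center of $P$ is not in $\Supp N$, so $\mathbf M=\overline M$ outside $\Supp N$. For sufficiently divisible $k$, the linear system on $T$ defined by $k\mathbf M$ thus has base locus in $\Supp N$. Resolve this system and the pair without changing the log smooth part of $T\setminus\Supp N$. This gives (2).
\end{proof}

For such a model, write $\hat B=\mathbf B_{\hat T}$ and $\hat M=\mathbf M_{\hat T}$. Every $\mu$-exceptional divisor has $\alpha>0$. Hence $\hat B^{=1}$ is the strict transform of $\lfloor B\rfloor$, and $(T,B)$ and $(\hat T,\hat B)$ have the same lc flags. By \eqref{eq2.1}, for every effective $\mu$-exceptional divisor $G$ there is a constant $c$ such that
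\begin{equation}\label{eq3.1}
\ord_PG\leq c\,\alpha(P)\quad\text{for all }P.
\end{equation}

\section{Finiteness theorem for Galois fibrations}\label{sec4}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{thm4.1}
Let $\cT$ be a Galois fibration. There are an integer $m_0>0$ and a normal subgroup of finite index in $\Aut(\cT)$ which fixes every good section of weight divisible by $m_0$.
\end{thm}

We first prove a variant of the finiteness of pluricanonical representations. The argument in the integrable case is due to Nakamura, Ueno and Deligne. See \cite{FG-rep,FX} for log pluricanonical representations of lc pairs.

Let $\C\subset k\subset K$ be finitely generated field extensions. A pluriform of weight $m$ on $K$ is \emph{logarithmic over $k$} if it has a pole of order at most $m$ along every divisorial valuation trivial on $k$.

\begin{lem}\label{lem4.2}
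Suppose that $G\subset\Aut(K/k)$ preserves a finite-dimensional $k$-vector space of pluriforms of weight $m$ that are logarithmic over $k$. Then $G$ acts on this space through a finite group.
\end{lem}

\begin{proof}
After passing to a subgroup of finite index, we may replace $k$ by its algebraic closure in $K$. Divide by a pluriform on $k$ and extend scalars to $\overline k$, which is abstractly isomorphic to $\C$. Being logarithmic can be checked on a log smooth model, so it is preserved. We may therefore assume that $k=\C$.

Let $\theta\ne0$ be logarithmic. Choose a smooth projective model on which the sub lc boundary $-\frac1m\ddiv\theta$ has simple normal crossing support. Let $V_1,\dots,V_l$ be its minimal strata, and put $\theta_i=\Res_{V_i}\theta$. Each measure $|\theta_i|^{2/m}$ has finite positive mass. By Lemma \ref{lem2.5}, the residue of $\theta$ along any maximal lc flag is one of the $(\C(V_i),\theta_i)$.

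We claim that the group
$$
\Lambda(\theta)=\{\lambda\in\C^*\mid\gamma^*\theta=\lambda\theta\text{ for some }\gamma\in\Aut(K/\C)\}
$$
is finite. Such a $\gamma$ permutes the maximal lc flags. It therefore induces, for some $i$, an isomorphism $\C(V_i)\simeq\C(V_1)$ taking $\theta_i$ to $\lambda\theta_1$. So $\Lambda(\theta)$ lies in finitely many cosets of $\Lambda(\theta_1)$, and we may assume that $|\theta|^{2/m}$ is integrable.

Adjoin an $m$th root $\omega$ of $\theta$. It is a square-integrable top form, hence is regular on a smooth projective model $V'$ of the extension field. The map $\gamma$ lifts to a birational self-map of $V'$ which multiplies $\omega$ by a number $\zeta$ with $\zeta^m=\lambda$. Integration gives $|\zeta|=1$. Applying automorphisms of $\C$ to all the data gives the same equality for every conjugate of $\zeta$. The graph of the lift acts on integral middle cohomology, so $\zeta$ is an algebraic integer of degree at most the middle Betti number of $V'$. There are only finitely many such numbers. This proves the claim.

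Next we show that the relations $\gamma^*\theta=\theta$ and $\gamma^*\theta'=\theta'+\theta$ are impossible for logarithmic $\theta\neq0$ and $\theta'$. Choose the model to be log smooth for both forms. Then $u=\theta'/\theta$ is regular at the generic point of each $V_i$. Push $|\theta_i|^{2/m}$ forward by $u|_{V_i}$ to get a finite nonzero measure $\rho_i$ on $\C$. Since $\gamma$ permutes the maximal lc flags and $\gamma^*u=u+1$, every integer translate of $\rho_1$ belongs to $\{\rho_1,\dots,\rho_l\}$. Then $\rho_1$ is invariant under a nonzero translation, which is absurd.

It follows that every element of the image of $G$ has finite order. By the Jordan--Schur theorem, this image has an abelian subgroup of finite index. That subgroup is simultaneously diagonalizable, and its characters take values in finite groups $\Lambda(\theta)$. Hence it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
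Take a model as in Lemma \ref{lem3.8}. Let $k$ be the function field of the image of $T$ in $U$. We work over $k$, trivialize $L$ and $A$, and consider only valuations trivial on $k$.

Let $\mathcal H_m$ consist of zero and the sections of weight $m$ with $v_P(s)\geq0$ for all visible $P$. Let $\mathcal H^\circ_m\subset\mathcal H_m$ be defined by $v_P(s)\geq0$ for all $P$. Both spaces are preserved by $G=\Aut(\cT)$. For divisible $m$ they are the spaces of sections of $mM$ and $m\hat M$ on the generic fibers, by Lemma \ref{lem3.8} (3). Since $M$ is semi-ample over $U$, it suffices to show that $G$ acts through a finite group on $\mathcal H_m$ for sufficiently divisible $m$.

\setcounter{step}{0}
\begin{step}
We show that $G$ acts through a finite group on $\mathcal H^\circ_m$.

Let $\sigma$ be a pluriform of weight $m$ on $S$ whose divisor over $k$ is $-m\Delta_S$. It is unique up to a factor in the algebraic closure $\tilde k$ of $k$ in $\C(S)$. By Lemma \ref{lem4.2} applied to $\tilde k\sigma$, a subgroup $G'$ of finite index fixes $\sigma$.

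Let $K$ be the fraction field of $\C(S)\otimes_{\C(\tilde T)}\C(S)$, on which $G'$ acts diagonally. For $0\neq s\in\mathcal H^\circ_m$, the inverse $s^{-1}$ is a pluriform on $\tilde T$. The canonical identification $\omega_K=\omega_S\boxtimes\omega_S\otimes\omega_{\tilde T}^{-1}$ makes $(\sigma\boxtimes\sigma)s$ a pluriform of weight $m$ on $K$. This construction is injective, linear and $G'$-equivariant. By Lemma \ref{lem4.2}, it is enough to show that this pluriform is logarithmic over $k$.

For $w=c\ord_F$ and a pluriform $\theta$ of weight $m$, put $\ell_w(\theta)=c(\ord_F\theta+m)$. Put $\ell_w=0$ if $w$ is trivial. These numbers are compatible with finite field extensions. Let $w$ be a divisorial valuation of $K$. Let $w_1,w_2,w_0$ be its restrictions to the two copies of $\C(S)$ and to $\C(\tilde T)$. Each is divisorial or trivial.

Choose a top form $\beta_0$ on $\tilde T$ which is a wedge of logarithmic differentials and has $\ell_{w_0}(\beta_0^m)=0$. One can use a uniformizer, if $w_0$ is nontrivial, and lifts of a transcendence basis of the residue field. In characteristic zero it can be completed, by wedges $\beta_i$ of logarithmic differentials, to top forms with $\ell_{w_i}((\beta_0\wedge\beta_i)^m)=0$ for $i=1,2$. The form $\beta_0\wedge\beta_1\wedge\beta_2$ has at most a simple pole along $w$. Writing our pluriforms in these bases gives
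$$
\ell_w((\sigma\boxtimes\sigma)s)\geq\ell_{w_1}(\sigma)+\ell_{w_2}(\sigma)-\ell_{w_0}(s^{-1}).
$$
We have $\ell_{w_1}(\sigma)\geq0$ because $(S,\Delta_S)$ is lc. We have $\ell_{w_2}(\sigma)\geq\ell_{w_0}(s^{-1})$ by Definition \ref{def3.2}, because $\alpha(P)\geq\alpha(P;T,\Delta(s))$ for every $P$. So the right side is nonnegative.
\end{step}

\begin{step}
We pass from $\mathcal H^\circ_m$ to $\mathcal H_m$.

Since $m\hat M$ is free, a general element of $\mathcal H_m^\circ$ satisfies $v_P\leq\alpha(P)/m$ for all $P$. The product over its finite $G$-orbit is an invariant section $s_0$, of some weight $m'$, with $\alpha(P;T,\Delta(s_0))\geq\alpha(P)/2$.

For $0\neq s\in\mathcal H_m$, we have $v_P(s)\geq-\ord_PE\geq-c\,\alpha(P)$ by \eqref{eq3.1}. For large $j$, the product $ss_0^{-j}$ is a pluriform on $T$ of weight $jm'-m$, and
$$
\ell_{\ord_P}(ss_0^{-j})\geq\left(\frac{jm'}2-m(1+c)\right)\alpha(P)\geq0.
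$$
Lemma \ref{lem4.2}, applied to $\mathcal H_m s_0^{-j}$, completes the proof.\qedhere
\end{step}
\end{proof}

\section{Fundamental theorem for Galois fibrations}\label{sec5}

A \emph{good sequence} on $\cT$ is a sequence $(s_n)_{n\gg0}$ of good sections whose defects tend to zero. Two sequences of sections are \emph{equivalent} if their $n$th terms have a common positive power for all large $n$.

\begin{thm}\label{thm5.1}
One can assign to every Galois fibration $\cT$ the equivalence class $\fs(\cT)$ of a good sequence so that
\begin{itemize}
\item[(a)] $\varphi^*\fs(\cT')=\fs(\cT)$ for every isomorphism $\varphi\colon\cT\to\cT'$, and
\item[(b)] $\fs(\cT)|_P=\fs(\cT_P)$ for every lc place $P$ of $\cT$.
\end{itemize}
\end{thm}

\begin{proof}
We use induction on $\dim T$. It suffices to treat one fibration in each isomorphism class, and to find a good sequence that satisfies (b) and is invariant under $\Aut(\cT)$. If $T$ is a point, any section will do.

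Take a model as in Lemma \ref{lem3.8}. Put $\Gamma=\lfloor B\rfloor$ and $\hat\Gamma=\hat B^{=1}$. Let $h\colon T\to Y$ be the contraction over $U$ defined by $M$. Note that $K_T+B\sim_{\Q,Y}0$.

A stratum $V\neq T$ of $(T,B)$ is the center of an lc place of $\cT$, so it is a center of $g$. Let $\fs_V$ be the class assigned by induction to a source over $V$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If an lc flag $P,P_2,\dots,P_j$ of $(T,B)$ has center $V$ and residue field $\C(V)$, then the iterated residue of $\fs(\cT_P)$ along $P_2,\dots,P_j$ is $\fs_V$.
\end{itemize}
Indeed, by Lemma \ref{lem3.6} we can successively form $\cT_P$, $(\cT_P)_{P_2}$, and so on. The total space of the last fibration is given by an lc flag of $(S,\Delta_S)$ that satisfies the hypothesis of Lemma \ref{lem3.4} (2). So the last fibration is a source over $V$, and $(*)$ follows from (a) and (b) in lower dimensions.

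For each component $P$ of $\Gamma$, choose a good sequence $(s_{P,n})$ representing $\fs(\cT_P)$. In Steps \ref{st1}--\ref{st4} we fix a large $n$ and write $s_P=s_{P,n}$. We freely replace the $s_P$ by powers of a common, sufficiently divisible weight $m$.

\setcounter{step}{0}
\begin{step}\label{st1}
In this step, we glue the $s_P$ on $\hat\Gamma$.

The divisor $P$ is normal and is the base of a model of $\cT_P$. Hence all prime divisors on $P$ are visible for $\cT_P$. By Lemma \ref{lem3.6} and $E\geq0$, the section $s_P$ is a regular section of $m(M+A)|_P$. Let $\hat P$ be the strict transform of $P$. As a rational section of $m(\hat M+A)|_{\hat P}$, the section $s_P$ can thus have poles only along the finitely many components of $E|_{\hat P}$. Since the defects tend to zero, there are positive rational numbers $t_n\to0$ such that every $s_P$ is a regular section of $mH|_{\hat P}$, where
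$$
H=\hat M+t_nE+A=(1-t_n)\hat M+\mu^*(t_nM+A).
$$
By $(*)$, after taking powers, these sections agree on the components of the pairwise intersections of the $\hat P$. As $\hat\Gamma$ is a simple normal crossing divisor, they define
$$
s_\Gamma\in H^0(\hat\Gamma,\cO_{\hat\Gamma}(mH)).
$$
If $\Gamma=0$, we take $s_\Gamma=0$ and $t_n=1/n$.

Let $\hat h\colon\hat T\to Y_1$ be the Stein factorization of the product of $h\circ\mu$ and the morphism defined by $\hat M$. For large $n$, the divisor $t_nM+A$ is the pullback of an ample divisor on $Y$. Hence $H$ is the pullback of an ample $\Q$-divisor $H_1$ on $Y_1$. On a general fiber of $h\circ\mu$, the divisor $\hat M\equiv-E$ is nef. So $E$ is vertical over $Y$, and $Y_1\to Y$ is birational.
\end{step}

\begin{step}\label{st2}
In this step, we show that a power of $s_\Gamma$ extends over the generic point of $Y$.

Let $s_0$ generate $\cO_T(m(M+A))$ over that point. The function $u=s_\Gamma/s_0$ is locally constant on the geometric generic fiber of $\hat\Gamma\to Y$. We must show that $u\in\C(Y)$. This is clear if the fiber is empty or connected. Assume that it is disconnected. The same is then true for $\Gamma\to Y$, because $\hat\Gamma\to\Gamma$ has connected fibers.

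We argue as in \cite[Proposition 2.1]{Fujino-slc3} and the proof of \cite[Theorem 10]{Kollar-sources}. By \cite{BCHM}, a $(K_T+B-\varepsilon\Gamma)$-MMP over $Y$ ends with a Mori fiber space $T'\to Y'$ on which the transform $\Gamma'$ is relatively ample. The steps are crepant for $(T,B)$, and the transform of $\Gamma$ is always the non-klt locus. By the Koll\'ar--Shokurov connectedness theorem, the steps preserve the connected components of the geometric generic fiber of $\Gamma$.

A component of $\Gamma'$ that is vertical over $Y'$ is a union of fibers, and so it meets every horizontal component. The disconnectedness therefore implies that no such component dominates $Y$, and that $\Gamma'$ is disconnected on a general fiber of $T'\to Y'$. An ample divisor is connected in dimension at least two. Hence this fiber is $\mathbb P^1$, and the boundary on it consists of two points of $\Gamma'$.

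Exchanging the two points defines a birational involution $\iota$ of the horizontal part of $\Gamma'$. By Lemma \ref{lem3.3}, $\cT$ has a model $S'\to T'$ with dlt total space. The composite $S'\to Y'$ is a Galois fibration, because $\C(Y')$ is algebraically closed in $\C(T')$. A source over a horizontal component $P$ of $\Gamma'$ is also a source over $Y'$. By Lemma \ref{lem3.4} (1), the map $\iota$ is induced by an isomorphism $\cT_P\to\cT_{\iota(P)}$. This includes the case $\iota(P)=P$. By (a) in lower dimensions, after taking powers, the sections $s_P$ correspond under $\iota$.

The residues of $s_0$ also correspond. Indeed, on the geometric generic fiber of $T'\to Y'$, the form $s_0^{-1}$ is $(dz/z)^{m}$ times a form from the base, and $m$ is even. Therefore $u$ is $\iota$-invariant and comes from $\C(Y')$ on the horizontal part of $\Gamma'$. It is algebraic over $\C(Y)$, so it comes from $\C(Y)$. Every connected component of the geometric generic fiber of $\Gamma$ survives on $T'$. Hence $u\in\C(Y)$.
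\end{step}

\begin{step}\label{st3}
In this step, we extend a power of $s_\Gamma$ to $\hat T$, allowing small poles.

Put $R=\lceil-\hat B^{<1}\rceil$. It is effective and $\mu$-exceptional. We have
$$
R-\hat\Gamma=-\lfloor\hat B\rfloor\sim_{\Q,Y_1}K_{\hat T}+\{\hat B\}.
$$
By Theorem \ref{thm2.3}, the last term of the exact sequence
$$
0\to\hat h_*\cO(R-\hat\Gamma)\to\hat h_*\cO(R)\to\hat h_*\cO_{\hat\Gamma}(R)\to R^1\hat h_*\cO(R-\hat\Gamma)
$$
is torsion-free. Twist by $mH_1$, and regard $s_\Gamma$ as a section of the third term. By Step \ref{st2}, its image in the last term is zero. The same holds for its powers. After taking a high power, Serre vanishing for the first term shows that $s_\Gamma$ lifts to
$$
s\in H^0(\hat T,\cO(mH+R)).
$$
We also arrange that $m\geq n$ and that $\mathcal I_{\hat h(\hat\Gamma)}\otimes\cO(mH_1)$ is globally generated. We add to $s$ the pullback of a general section of this sheaf.

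Since $E$ and $R$ are exceptional, $s$ is a regular section of $m(M+A)$ on $T$. By Lemma \ref{lem3.8} (3), it satisfies condition (1) of Definition \ref{def3.7}. By \eqref{eq3.1}, its defect is at most $c(t_n+1/m)$, with $c$ independent of $n$.
\end{step}

\begin{step}\label{st4}
In this step, we show that $s$ is good.

Write $\Delta(s)=B+N$ on $T$. The divisor $N\sim_\Q M+A$ is effective, and hence vertical over $Y$. Let $P$ be a component of $\Gamma$, and write $(K_T+B)|_P=K_P+B_P$. Then $B_P+N|_P=\Delta(s_P)$. This pair is lc. By goodness of $s_P$ and Lemma \ref{lem3.6}, it has the same lc places as $(P,B_P)$. So $(P,B_P+(1+\delta)N|_P)$ is lc for small $\delta>0$. By inversion of adjunction for divisors \cite{Kawakita}, $(T,B+(1+\delta)N)$ is lc near $\Gamma$. Thus, near $\Gamma$, the pair $(T,B+N)$ is lc and has the same lc places as $(T,B)$.

The non-klt locus of $(T,B+N)$ is therefore a disjoint union $\Gamma\sqcup\Gamma_1$, where $\Gamma_1\subset\Supp N$ is closed. Let $\mathcal J$ be the multiplier ideal of this pair. By local vanishing and Theorem \ref{thm2.3}, the last term of the exact sequence
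$$
\cO_Y\to h_*(\cO_T/\mathcal J)\to R^1h_*\mathcal J
$$
is torsion-free. The section equal to $0$ near $\Gamma$ and to $1$ near $\Gamma_1$ is torsion, so it comes locally from $\cO_Y$. Hence $h(\Gamma_1)\cap h(\Gamma)=\emptyset$.

Let $G\in|mH+R|$ be the divisor of $s$. The crepant pullback of $B+N$ is
$$
\hat B-t_nE+\tfrac1m(G-R).
$$
Over $Y\setminus h(\Gamma)$, the sub-pair $(\hat T,\hat B)$ is sub klt, and $G$ is a general member of a linear system whose base ideal contains $\cO(-R)$. On a resolution of that ideal, the pullback of $G-R$ is at most a general member of a free linear system. Since $m>1$, Bertini's theorem shows that $(T,B+N)$ is klt over $Y\setminus h(\Gamma)$. Thus $\Gamma_1=\emptyset$, and $s$ is good.
\end{step}

\begin{step}\label{st5}
We now have a good sequence $(s_n)$ that satisfies (b) for the components of $\Gamma$. In this step, we verify (b) for an arbitrary lc place $P$.

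Let $V$ be its center on $T$. By Lemma \ref{lem2.4}, there is a dlt model $T_1\to T$ that contains $P$ and extracts only lc places. By Lemma \ref{lem3.3}, the divisor $P\subset T_1$ is the base of a model of $\cT_P$. Let $(s_{P,n})$ be a good sequence representing $\fs(\cT_P)$, and take powers so that $s_{P,n}$ and $s_n$ have the same weight $m$. As in Step \ref{st1}, $s_{P,n}$ is a regular section of the pullback of $m(M+A)$ to $P$. The section $s_n$ generates $m(M+A)$ at the generic point of $V$. So the ratio
$$
u_n=s_{P,n}/(s_n|_P)
$$
is regular on the generic fiber of $P\to V$. By Lemma \ref{lem2.5}, $\C(V)$ is algebraically closed in $\C(P)$. Hence $u_n\in\C(V)$.

Extend $P$ to an lc flag with center $V$ and residue field $\C(V)$. Taking residues along this flag does not change $u_n$. The residues of $(s_{P,n})$ represent $\fs_V$ by $(*)$. By Lemma \ref{lem2.5}, the residues of $(s_n)$ can be computed along a chain of strata of $(T,B)$ instead, so they also represent $\fs_V$ by $(*)$. Thus $u_n$ is a root of unity for large $n$, which proves (b).
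\end{step}

\begin{step}
Finally, we make the sequence invariant.

Let $\varphi_1,\dots,\varphi_l$ represent the cosets of the subgroup in Theorem \ref{thm4.1}. After taking powers, the sections $\prod_i\varphi_i^*s_n$ form a good sequence invariant under $\Aut(\cT)$. For an lc place $P$, the map $\varphi_i$ induces an isomorphism $\cT_P\to\cT_{\varphi_i(P)}$. By Step \ref{st5} and by (a) in lower dimensions, each sequence $(\varphi_i^*s_n)|_P$ represents $\fs(\cT_P)$. So does their product. We define $\fs(\cT)$ to be the class of $(\prod_i\varphi_i^*s_n)$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm1.2}}\label{sec6}

We begin with the projective case with rational coefficients.

\begin{thm}\label{thm6.1}
Let $U,L,A$ be as in Section \ref{sec3}. Let $(X,\Delta)$ be a projective slc $\Q$-pair. Let $f\colon X\to Y$ be a morphism of projective schemes over $U$ with $f_*\cO_X=\cO_Y$ and $K_X+\Delta\sim_\Q L$. Call the images of the strata \emph{centers}. Let $W$ be a demi-normal scheme, finite over an open subset of $Y$. Assume that each component of $W$ maps birationally to a center and that each component of its double locus dominates a center.

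Then there are good sections of a common weight $m$, one for the source over each component of $W$, which together generate $\cO_W(m(L+A-K_W))$ at the generic points of the double locus. Consequently, there is an slc pair $(W,\Delta_W)$ with $K_W+\Delta_W\sim_\Q L+A$ whose strata are exactly the subvarieties that dominate centers.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem3.4} in case (S). For each component of $W$, let $\cT_i$ be a source over the corresponding center $C_i$. The normalization of that component is an open subset of $C_i^\nu$.

Let $D\subset C_i^\nu$ be the closure of a component of the conductor. It maps onto a center $C'$. By Lemma \ref{lem3.4} (3), $D$ is an lc place of $\cT_i$, and the total space of $(\cT_i)_D$ is a source over $C'$. The involution $\tau$ gives a birational map over $C'$ from $D$ to a divisor $D'\subset C_j^\nu$. By Lemma \ref{lem3.4} (1), this map is induced by an isomorphism $(\cT_i)_D\to(\cT_j)_{D'}$. Theorem \ref{thm5.1} now gives
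$$
\fs(\cT_i)|_D=\tau^*\bigl(\fs(\cT_j)|_{D'}\bigr).
$$
There are finitely many such relations. Taking the $n$th terms for large $n$, and then suitable powers, we obtain good sections $s_i$ of a common weight $m$ with $\tau$-invariant residues. The criterion of Section \ref{sec2} gives the first assertion.

Let $m\Delta_W$ be the divisor on $W$ of the resulting rational section. Then $K_W+\Delta_W\sim_\Q L+A$, since $W$ is $S_2$. The boundary induced on the normalization is given by the $\Delta(s_i)$. Hence $\Delta_W\geq0$ and $(W,\Delta_W)$ is slc. By goodness, the strata of $(C_i^\nu,\Delta(s_i))$ are the centers of $\cT_i$. These are described by Lemma \ref{lem3.4} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
\setcounter{step}{0}
\begin{step}
In this step, we pass to projective lc $\Q$-pairs.

Take the lc modification $\pi\colon X'\to X$ of \cite[Theorem 1.3]{FH-mod}, as in the last step of the proof of \cite[Theorem 1.2]{FH}. It is projective, and
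$$
\pi^*(K_X+\Delta)=K_{X'}+\Delta'+D',
$$
where $(X',\Delta')$ is lc, $D'\geq0$, $-D'$ is $\pi$-ample, and
$$
\pi^{-1}\Nlc(X,\Delta)=\Supp D'\subset\lfloor\Delta'\rfloor.
$$
In particular, $\pi$ is an isomorphism over $X^\circ=X\setminus\Nlc(X,\Delta)$.

Write $\Delta'=\sum r_i\Delta_i$ with $r_i>0$ and $\sum r_i=1$, where the $(X',\Delta_i)$ are lc $\Q$-pairs with the same lc places as $(X',\Delta')$. This is possible because the relevant conditions on a fixed log resolution are rational linear equations and strict inequalities. By \cite[Corollary 1.2]{HX}, $(X',\Delta_i)$ is an open subset of a projective lc pair $(\overline X_i,\overline\Delta_i)$.

Choose $\delta>0$ and ample $\Q$-divisors $A_i$ on $\overline X_i$ so small that $\pi^*A-\delta D'-\sum r_iA_i$ is ample on $X'$. Let $G$ be a general effective divisor with small coefficients in this $\R$-linear equivalence class. Then
\begin{equation}\label{eq6.1}
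\pi^*(K_X+\Delta+A)\sim_\R\sum r_i(K_{X'}+\Delta_i+A_i)+G+(1+\delta)D'.
\end{equation}
\end{step}

\begin{step}
In this step, we construct $\Delta_W$.

The part $W^\circ$ of $W$ over $X^\circ$ contains the generic points of $W$ and of its double locus. Apply Theorem \ref{thm6.1} to $W^\circ$, with $Y=U=\overline X_i$, $L=K_{\overline X_i}+\overline\Delta_i$ and the ample divisor $A_i$. Denote the resulting collection of sections by $s^{(i)}$.

Let $Z'\to Z$ be the projective birational morphism given, on each component, by the normalization of the strict transform in $X'$ of the corresponding center. On $Z'$ put
$$
\Theta=\sum r_i\Delta(s^{(i)})+G|_{Z'},\qquad\Delta_{Z'}=\Theta+(1+\delta)D'|_{Z'}.
$$
Let $\Delta_Z$ be the pushforward of $\Delta_{Z'}$. It contains the conductor with coefficient one. Let $\Delta_W$ be the image on $W$ of the remaining part.

Choose representatives of the classes in \eqref{eq6.1} which avoid the images of the generic points of $W$ and of its double locus. The rational functions realizing \eqref{eq6.1} can then be taken to be units at these finitely many points: it suffices to make their real coefficients linearly independent over $\Q$. The $s^{(i)}$ are generators at the generic points of the double locus. Restricting \eqref{eq6.1} to $Z'$ and pushing forward therefore gives
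$$
(K_X+\Delta+A)|_W\sim_\R K_W+\Delta_W
$$
on $W$ itself. The pair $(Z',\Delta_{Z'})$ is crepant over $(Z,\Delta_Z)$.
\end{step}

\begin{step}
In this step, we verify (i)--(iii).

The pair $(Z',\Theta)$ is lc, and its strata are the subvarieties that map onto lc centers of $(X',\Delta')$. The components of $D'$ are such centers. An intersection of lc centers is a union of lc centers, and the inverse image of a center in the base of a source is a union of centers (see \cite[Theorem 6.3.11]{Fujino-book} and \cite[Corollary 11]{Kollar-sources}). Hence $\Supp D'|_{Z'}$ is a union of lc centers of $(Z',\Theta)$. It follows that $\Nlc(Z',\Delta_{Z'})=\Supp D'|_{Z'}$. This gives (ii) and (iii).

For (i), let $P$ be a prime divisor on a component of $Z$, and let $C$ be the corresponding center. By \cite[Definition 1.3]{FH}, the coefficient of $P$ in $\mathbf B_Z$ is $1-\inf_F\alpha_{P,F}$. Here $F$ runs over the lc places with center $C$, and $\alpha_{P,F}$ is the threshold over $P$ of the sub-pair induced on $F$.

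Such an $F$ is a stratum of a dlt blow-up of $(\overline X_i,\overline\Delta_i)$. Apply Lemma \ref{lem3.6} (1) to its Stein factorization. We see that its threshold over $P$, computed for $\Delta_i$, equals the threshold $\alpha_i(P)$ of the source. By concavity of thresholds,
$$
\alpha_{P,F}\geq\sum r_i\alpha_i(P)-\ord_P(D'|_{Z'}).
$$
The coefficient of $P$ in $\Delta(s^{(i)})$ is at least $1-\alpha_i(P)$. This proves (i).\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1.1} and \ref{thm1.7} and Corollary \ref{cor1.4}]
In the setting of Theorem \ref{thm6.1}, a reduced union of centers is a quasi-log canonical scheme whose strata are the centers it contains. The same holds for a union of lc centers of a quasi-projective lc pair. Such a scheme is normal outside the strata that are not irreducible components (see \cite[Theorem 1.2]{Fujino-slc} and \cite[Theorems 6.3.5 and 6.3.11]{Fujino-book}). If it is demi-normal, every component of its double locus is therefore a center.

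Applying this over $X^\circ$, we see that Theorem \ref{thm1.2} applies in the situation of Theorem \ref{thm1.1}. Assertions (A) and (B) follow from (ii) and (iii). Theorem \ref{thm1.7} is Theorem \ref{thm6.1} with $W=Y=U$. Corollary \ref{cor1.4} (1) holds because the zero divisor on an affine variety is ample. For Corollary \ref{cor1.4} (2), take $Y=X$ and let $U$ be a point in Theorem \ref{thm6.1}.
\end{proof}

\section{An example in codimension two}\label{sec7}

We construct a surface with transversal tacnodes along a nodal curve. The moduli part has a canonical trivialization on the smooth locus of the curve, and the two limits of this trivialization at a node differ by the factor $-4$.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
\setcounter{step}{0}
\begin{step}
In this step, we construct a surface in $\mathbb P^3$.

Let $W_0\subset\mathbb P^3$ be an irreducible nodal plane cubic with node $o$. Along its normalization, choose an algebraic field of tangent planes of $\mathbb P^3$ containing the tangent lines of the curve. We require that the plane on the first branch at $o$ contains the tangent line of the second branch, and that the plane on the second branch does not contain the tangent line of the first.

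On $\mathbb P^3\setminus\{o\}$, let $\mathfrak a$ be the ideal of functions that vanish on $W_0$ and whose differentials vanish on these planes. Along the curve, $\mathfrak a=(\xi,\eta^2)$ in suitable local coordinates $(t,\xi,\eta)$. Let $J\subset\cO_{\mathbb P^3}$ consist of the functions that belong to $\mathfrak a^2$ outside $o$.

At $o$ there are analytic coordinates in which the first branch is the $x$-axis with planes $dz=0$, and the second is the $y$-axis with planes $dx=0$. Indeed, first take $\{x=0\}$ to be a smooth surface through the second branch with the given tangent planes, and straighten the branches. Then replace $z$ by $z+\psi(x)y$ for a suitable $\psi$ with $\psi(0)=0$. In these coordinates,
$$
J=(z,y^2)^2\cap(x,z^2)^2=(xz^2,\ x^2y^4,\ x^2y^2z,\ z^4).
$$
Let $H_0$ be a general surface of large degree with equation in $J$. It is smooth outside $W_0$. At $o$ its equation is
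\begin{equation}\label{eq7.1}
f=a\,xz^2+b\,x^2y^4+c\,x^2y^2z+d\,z^4,\qquad a(o)b(o)\neq0.
\end{equation}
At the other points of $W_0$ it has the form
\begin{equation}\label{eq7.2}
f=p\,\xi^2+q\,\xi\eta^2+r\,\eta^4.
\end{equation}
\end{step}

\begin{step}\label{st7.2}
In this step, we compute the gluing at the node.

Consider the line bundle $\cO(4K_{\mathbb P^3}+3H_0)|_{W_0}\otimes\omega_{W_0}^{-4}$. On the smooth locus of $W_0$, put
\begin{equation}\label{eq7.3}
\rho=p(q^2-4pr)\,\frac{(d\xi\wedge d\eta)^{\otimes4}}{f^3}\bigg|_{W_0}.
\end{equation}
This is a well-defined section. It is unchanged when $f$ is multiplied by a unit. Give $\xi$ weight two and $\eta$ weight one. A change of adapted coordinates has leading terms $\xi=u\xi'+w\eta'^2$ and $\eta=v\eta'$. It multiplies $p$ by $u^2$ and $q^2-4pr$ by $u^2v^4$, while $d\xi\wedge d\eta=uv\,d\xi'\wedge d\eta'$. So $\rho$ is unchanged again.

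Near $o$, the sheaf $\omega_{W_0}$ is generated by $(dx/x,-dy/y)$. Our line bundle therefore has a generator $e$ equal to $x^4(dy\wedge dz)^{\otimes4}/f^3$ on the $x$-axis and to $y^4(dx\wedge dz)^{\otimes4}/f^3$ on the $y$-axis.

On the $x$-axis, take $(\xi,\eta)=(z,y)$. Then $(p,q,r)=(ax,cx^2,bx^2)$, so
$$
\rho/e=-4a^2b+ac^2x.
$$
On the $y$-axis, take $(\xi,\eta)=(x,z)$. Then $(p,q,r)=(by^4,a,d)$, so
$$
\rho/e=a^2b-4b^2d\,y^4.
$$
Thus $\rho$ has nonzero limits along both branches at $o$, and their ratio is $-4$. In particular, it has only finitely many zeros.
\end{step}

\begin{step}
In this step, we remove the zeros of $\rho$.

Take a double cover of $\mathbb P^3$ branched along a smooth surface of large even degree which is transversal to $W_0$, passes through the zeros of $\rho$, and misses $o$. The inverse image of $W_0$ is an irreducible curve with two nodes. At a point over a zero of $\rho$, the pullback of $H_0$ has an equation \eqref{eq7.2} in which $q^2-4pr$ has even order $2j$ along the curve. Let $i$ be the order of $p$ along the curve.

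Blow up this point of the curve $N$ times, where $N>\max\{i,2j\}$. This is the substitution $\xi=t^N\xi_1$, $\eta=t^N\eta_1$. Now $p/t^i$ and $(q^2-4pr)/t^{2j}$ are units. So $\xi_2=\xi_1+qt^N\eta_1^2/(2p)$ is a coordinate, and the strict transform of the surface is
$$
u\,\xi_2^2+u't^{2l}\eta_1^4=0,\qquad l=N+j-i>0,
$$
with units $u$ and $u'$. Next take the weighted blow-up with weights $(1,l+2,1)$ in $(t,\xi_2,\eta_1)$. The strict transform of the curve lies in the smooth chart $\xi_2=t^{l+2}\xi_3$, $\eta_1=t\eta_3$. There the strict transform of the surface is $u\xi_3^2+u'\eta_3^4=0$.

Do this over every zero of $\rho$, and call the resulting curve $W$. In a neighborhood of $W$, the threefold is smooth and the surface is smooth outside $W$. Resolve the remaining singularities of both without changing this neighborhood. We obtain a smooth projective threefold $X$ and a reduced divisor $H$ that is smooth outside $W$. It has equation $\xi^2+\eta^4=0$ in suitable analytic coordinates at each smooth point of $W$, and equation \eqref{eq7.1} at each node.
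\end{step}

\begin{step}
In this step, we check the required properties.

The lc threshold of $\xi^2+\eta^4$ is $3/4$. Hence $(X,\frac34H)$ is lc outside the nodes, and $W$ is an lc center. At a node, give $(x,y,z)$ the weights $(2,1,3)$. The initial form of \eqref{eq7.1} is $x(a(o)z^2+b(o)xy^4)$, of weight $8$. Away from the origin, its zero set has only transversal tacnodes, along the two axes. The sum of the weights is $6=\frac34\cdot8$. By the criterion for weighted initial forms \cite[Proposition 8.14]{Kollar-pairs}, the lc threshold at the node is $3/4$. Thus $(X,\frac34H)$ is lc.

Put $\mathcal M=\cO_X(4K_X+3H)|_W\otimes\omega_W^{-4}$. Formula \eqref{eq7.3} now trivializes the pullback of $\mathcal M$ to the normalization $Z$ of $W$. By Step \ref{st7.2}, for a suitable ordering of the branches, $\mathcal M$ is the element $(-4,-4)$ of
$$
\ker(\Pic W\to\Pic Z)\simeq(\C^*)^2.
$$
It has degree zero and infinite order, so it is nonzero in $\Pic(W)\otimes\R$.

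If $(K_X+\frac34H)|_W\sim_\R K_W+\Delta_W$ with $\Delta_W\geq0$, then $\deg\Delta_W=0$. Hence $\Delta_W=0$ and $\mathcal M\sim_\R0$, a contradiction.\qedhere
\end{step}
\end{proof}

\begin{rem}
The ample term in Theorem \ref{thm1.7} is also necessary. Let $V$ be the reduced part of the boundary on a $\Q$-factorial dlt blow-up of $(X,\frac34H)$. With its different, $V$ is an slc pair whose log canonical divisor is the pullback of $(K_X+\frac34H)|_W$. By Kawamata--Viehweg vanishing, the direct image of $\cO_V$ is $\cO_W$.
\end{rem}

\end{document}
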